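\documentclass[12pt,oneside,openany,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\vac}{{\rm vac}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\sc Storing Quantum Information beyond the Optical-Depth Limit via Parametric Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

A quantum network carries information with photons and keeps it in matter. It therefore needs a memory that takes in the state of a light pulse and returns it on demand. A standard design uses \textbf{electromagnetically induced transparency} (EIT) in an ensemble of three--level atoms, where a pump laser turns the pulse into a spin wave and later turns it back \cite{FL}.

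The efficiency of this memory is limited by spontaneous emission. Let $d$ be the \textit{optical depth}, so that without the pump the resonant intensity transmission is $e^{-2d}$. Gorshkov, Andr\'e, Lukin and S{\o}rensen optimized over the pump pulse and its detuning, and found an error of about $2.9/d$ in storage and the same again in retrieval \cite{G2}. For atoms in a cavity of cooperativity $C$ they found the best total efficiency $[C/(1+C)]^2$ \cite{G1}. These are the standard benchmarks. Higher efficiency has accordingly been sought with more atoms \cite{Hsiao}, or by sending the light through the atoms again \cite{Burdekin}.

Caruso proposed another remedy: to make up for the losses with gain \cite{Caruso}. He showed that incoherent transfer of population between the ground levels amplifies the stored pulse without inversion. The Langevin forces were neglected there, and the fidelity in the presence of gain was left open. Studies of particular gain mechanisms, namely population exchange \cite{Hetet}, four-wave mixing \cite{Lauk} and coupling to further levels \cite{Ji}, all find added noise, as expected for an amplifier \cite{Caves}.

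The noise of an amplifier can be cancelled, however, if its \textit{idler} beam is kept. We borrow two ways of doing this. Filip, Fiur\'a\v{s}ek and Marek reverse a Gaussian cloner by a Bell measurement on one clone and the idler \cite{FFM}. Shi and Zhuang place a frequency converter between two parametric amplifiers, that is, in an SU(1,1) interferometer \cite{Yurke}, and raise its efficiency without noise, up to a ceiling set by the internal loss of the converter \cite{SZ}. Related uses of squeezing and feed-forward appear in \cite{Julsgaard,Marek,ZZJ}. Parametric driving inside a resonator is known to enhance the cooperativity of an emitter \cite{Qin}.

In this work we determine how far gain can compensate the losses due to a finite optical depth. Put $C=d/2$ for a cell in free space, write the gain as $G=\cosh^2 r$, and define
\be
\eta_{\max}=\frac{Ce^{2r}}{1+Ce^{2r}}\Bigl(1-\frac1\Lambda\Bigr),
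\qquad
\Lambda=\frac{1+C+\sqrt{(1-C)^2+4CG}}{2}.
\label{max}
\ee
At $G=1$ this is $[C/(1+C)]^2$, and it increases to one with $G$. Our results are the following.

\begin{itemize}
\item[1)] An ordinary EIT medium assisted by ideal amplifiers of gain $G$ stores and releases light with \textit{no added noise}, and its efficiency tends to one at \textit{every} fixed optical depth as $G$ grows. The efficiency equals $\eta_{\max}$ in a cavity. In free space, with a uniform pump and forward retrieval, it is $\eta_{\max}-O(1/G)$, and the error is $1/\sqrt{CG}+O(1/G)$.
\item[2)] This is optimal. No noiseless linear single-pass protocol with one cell exceeds $\eta_{\max}$ if it sends at most $G-1$ photons per mode onto the atoms.
\item[3)] If the same atoms are divided into cells with amplifiers between them, the error falls to $4/(3CG)$ to leading order. No such network has an error below $1/(2CG)$ to leading order.
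\item[4)] Gain produced by the storing atoms themselves cannot do this. A memory that restores the signal amplitude in that way adds a number of noise photons that is bounded below in terms of the radiative optical depth alone.
\end{itemize}

The two optical circuits are thus borrowed. What we add is the observation that in EIT the pump can make the loss negligible relative to the conversion, which removes the ceiling of \cite{SZ}, together with the solution of the resulting optimization and the converse bounds.

Chapter 1 solves the propagation of an exponential pulse and obtains the three amplitudes that describe a passive memory.

Chapter 2 adds the amplifiers and computes the efficiency in a cavity, in a single cell and in a chain of cells.

Chapter 3 proves the upper bounds and applies them to amplification without inversion.

The Appendix treats broadband amplifiers and optical losses.

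\chapter{Weak storage in an EIT medium}

\section{The model}

The atoms start in $|1\rangle$. A quantum probe $\E$ is resonant with $|1\rangle\leftrightarrow|3\rangle$, and a classical pump of real Rabi frequency $\Omega$ is resonant with $|2\rangle\leftrightarrow|3\rangle$. Let $P$ and $S$ be the collective coherences $\rho_{13}$ and $\rho_{12}$, normalized as bosonic fields. We use retarded time in units of $1/\gamma_3$, where $\gamma_3$ is the decay rate of $\rho_{13}$, and a position $x\in[0,1]$. When the photons are far fewer than the atoms, the Heisenberg--Langevin equations are \cite{G2}
\be
\partial_x\E=i\sqrt d\,P,\qquad
\partial_tP=-P+i\sqrt d\,\E+i\Omega S+i\sqrt2\,F,\qquad
\partial_tS=i\Omega P .
\label{free}
\ee
Here $[\E(x,t),\E^\dagger(x,t')]=\delta(t-t')$, and $F(x,t)$ is a unit white noise in the vacuum state. We neglect the decay of $S$.

These equations contain no creation operators. We write ``$\vac$'' for any linear combination of \textit{annihilation} operators of input modes that are in the vacuum.

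\section{Writing and reading an exponential pulse}
\label{sec:exp}

Fix a rate $\lambda>0$. In each stage the pump is constant in time, but it may depend on $x$. We set
\be
m=\lambda+\frac{\Omega^2}{\lambda},\qquad
\kappa=\frac{d}{1+m},\qquad
\tan\vartheta=\frac{\lambda}{\Omega}.
\ee
Any continuous profile with $0<\kappa(x)<d$ can be produced if $\lambda$ is small enough.

\textit{Writing.} Let $b$ be the input mode $\varphi(t)=\sqrt{2\lambda}\,e^{\lambda t}$, $t<0$, and let all other modes be empty. The coefficient of $b$ in each operator solves (\ref{free}) with $F=0$ and input $\varphi$. This solution is proportional to $e^{\lambda t}$, so that
\[
S=\frac{i\Omega}{\lambda}P,\qquad (1+m)P=i\sqrt d\,\E,\qquad \partial_x\E=-\kappa\E .
\]
At $t=0$ it has $|P|^2+|S|^2=(m/\lambda)|P|^2=p(x)^2$, where
\be
p(x)=\sqrt{2\kappa(1-\kappa/d)}\;\exp\Bigl(-\int_0^x\kappa\Bigr).
\label{p}
\ee
A short pump pulse of area $\vartheta$ maps $(P,S)$ to $(P\cos\vartheta+iS\sin\vartheta,\ S\cos\vartheta+iP\sin\vartheta)$, which empties $P$. The pump is then switched off. If $b'$ denotes the transmitted mode of shape $\varphi$, we have
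\be
S(x)=-p(x)\,b+\vac,\qquad b'=T_w\,b+\vac,\qquad T_w=\exp\Bigl(-\int_0^1\kappa\Bigr).
\label{write}
\ee

\textit{Reading.} After the storage time we reset the clock and choose a new $\Omega$. We apply the corresponding short pulse and leave the pump on. Denote the stored spin wave by $S_0$, and put $\tilde X=\sqrt{2\lambda}\int_0^\infty e^{-\lambda t}X\,dt$. Transforming the last two equations of (\ref{free}) and eliminating $\tilde S$ gives
\begin{align*}
(1+m)\tilde P&=i\sqrt d\,\tilde\E+\sqrt{2\lambda}\,\bigl[P(0)+i\Omega S(0)/\lambda\bigr]+\vac\\
&=i\sqrt d\,\tilde\E+i\sqrt{2m}\,S_0+\vac .
\end{align*}
Hence $\partial_x\tilde\E=-\kappa\tilde\E-\sqrt{2\kappa(1-\kappa/d)}\,S_0+\vac$. The input mode $b_r=\tilde\E(0)$ and the output mode $b_r'=\tilde\E(1)$ are therefore related by
\be
b_r'=T_r\,b_r-\int_0^1q\,S_0\,dx+\vac,\qquad
q(x)=\sqrt{2\kappa(1-\kappa/d)}\;\exp\Bigl(-\int_x^1\kappa\Bigr),
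\label{read}
\ee
with $T_r=\exp(-\int_0^1\kappa)$. From now on $\kappa_w,m_w$ refer to writing and $\kappa_r,m_r$ to reading. The whole cycle is
\be
b'=T_w\,b+\vac,\qquad b_r'=T_r\,b_r+A\,b+\vac,\qquad A=\int_0^1pq\,dx .
\label{cycle}
\ee

The short pulses are only a convenience. Without them $p$ and $q$ acquire factors $\cos\vartheta=\sqrt{1-\lambda/m}$, which tend to one for long pulses.

For a uniform pump, (\ref{p}) gives
\be
\int_0^1p^2dx=(1-\kappa_w/d)\,(1-T_w^2),
\label{branch}
\ee
and the same holds for $q$. Of the light removed from the beam, only the fraction $\kappa_w/d$ is scattered. \textit{A strong pump stores little, but what it stores is almost free of loss, at any optical depth.} The role of the amplifiers will be to make this small amount sufficient.

\section{Atoms in a cavity}

For a one-sided cavity whose field can be adiabatically eliminated, the equations are \cite{G1}
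\be
\begin{gathered}
\E_{\rm out}=\E_{\rm in}+i\sqrt{2C}\,P,\qquad \dot S=i\Omega P,\\
\dot P=-(1+C)P+i\sqrt{2C}\,\E_{\rm in}+i\Omega S+i\sqrt2\,B,
\end{gathered}
\label{cav}
\ee
where $B(t)$ is vacuum noise. The steps of Sec.~\ref{sec:exp} now give $(1+C+m)P=i\sqrt{2C}\,\E_{\rm in}$ in writing. In reading they give the same relation for the transforms, with the extra source $i\sqrt{2m}\,S_0$. So (\ref{cycle}) holds with $A=\alpha_w\alpha_r$, where in each stage
\be
T=\frac{m+1-C}{m+1+C},\qquad \alpha^2=\frac{4Cm}{(m+1+C)^2}.
\label{cavT}
\ee

\chapter{Gain-assisted quantum memory}

\section{Efficiency and noise}

Let $a$ be the signal mode and $Z$ the retrieved mode. The \textit{transmissivity} of a linear memory is $\tau=|[Z,a^\dagger]|^2$. Its \textit{noise} is $n=\av{Z^\dagger Z}$, evaluated with the signal in the vacuum.

We call the memory \textbf{noiseless} if $n=0$, and then call $\eta=\tau$ its \textbf{efficiency}. In this case $Z=\sqrt\eta\,a+\vac$ up to a phase. The memory acts on every input state, entangled or not, as a beam splitter of transmission $\eta$. Its quantum capacity is positive exactly when $\eta>1/2$ \cite{Wolf}.

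\section{The protocol}

An ideal parametric amplifier with a vacuum idler input $v$ turns a mode $a$ into
\be
b=\sqrt G\,a+\sqrt{G-1}\,v^\dagger,\qquad c=\sqrt G\,v+\sqrt{G-1}\,a^\dagger .
\ee
The input can be recovered from the pair:
\be
\sqrt G\,b-\sqrt{G-1}\,c^\dagger=a .
\label{inv}
\ee

\textit{Writing.} We amplify the signal, send $b$ through the atoms and lead the idler $c$ around them. Then we measure
\[
M=b'-c^\dagger .
\]
Since $[M,M^\dagger]=0$, this can be done with a balanced beam splitter and two homodyne detectors, as in \cite{FFM}. Put $\Delta=\sqrt G-T_w\sqrt{G-1}$. Equations (\ref{cycle}) and (\ref{inv}) give
\be
b+\frac{\sqrt{G-1}}{\Delta}\,M=\frac{a}{\Delta}+\vac .
\label{ff}
\ee
Thus a displacement proportional to $M$ turns any term containing $b$ into a noiseless term containing $a$. During the storage time we keep only the atoms and the complex number $M$. No light is kept.

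\textit{Reading.} Here we use the circuit of \cite{SZ}. An amplifier of gain $G$ turns a mode $a_0$ into a probe $b_r$ and an idler $c_r$. The probe crosses the atoms and meets the idler in a second amplifier, of opposite phase and of gain
\be
G'=\frac{G}{G-T_r^2(G-1)}\le G .
\label{Gp}
\ee
Its output is $a_1=\sqrt{G'}\,b_r'-\sqrt{G'-1}\,c_r^\dagger$. Because $G'-1=G'T_r^2(G-1)/G$, Eq.~(\ref{inv}) gives
\be
a_1=T_r\sqrt{G'/G}\;a_0+\sqrt{G'}\,(b_r'-T_rb_r).
\label{stage}
\ee
We take $a_0$ in the vacuum, so that $a_1=\sqrt{G'}A\,b+\vac$. Finally we displace $a_1$ as in (\ref{ff}) and obtain $Z=\sqrt{G'}A\,a/\Delta+\vac$. The memory is exactly noiseless, with efficiency
\be
\eta=\frac{G\,A^2}{\bigl(\sqrt G-T_w\sqrt{G-1}\bigr)^2\,\bigl(G-T_r^2(G-1)\bigr)} .
\label{eta}
\ee
It remains to choose the pump. All asymptotic statements below are for $G\to\infty$ at fixed $C$.

\section{A single cell}

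\begin{teo}\label{t1}
For the cavity model (\ref{cav}) the protocol reaches $\eta=\eta_{\max}$ for all $C>0$ and $G\ge1$. For the free-space model (\ref{free}) with $C=d/2$, a uniform pump gives
\be
1-\eta\le\frac1{\sqrt{CG}}+O(1/G),
\label{asym}
\ee
and the right-hand side equals $1-\eta_{\max}$ up to $O(1/G)$.
\end{teo}

\begin{proof}
1) \textit{Cavity.} Take $\lambda<1$ and choose
\[
m_w=1+Ce^{2r},\qquad m_r=2\Lambda-1-C\ \ge 1+C .
\]
With $\sqrt G=\cosh r$ and $\sqrt{G-1}=\sinh r$, Eq.~(\ref{cavT}) gives
\[
(m_w+1+C)\,\Delta=(m_w+1)e^{-r}+Ce^{r}=2m_we^{-r}.
\]
Hence $\alpha_w^2/\Delta^2=Ce^{2r}/(1+Ce^{2r})$.

In reading, $T_r=1-C/\Lambda$ and $\alpha_r^2=Cm_r/\Lambda^2$. The number $\Lambda$ satisfies $(\Lambda-1)(\Lambda-C)=CG$, and therefore
\[
G-T_r^2(G-1)=\frac{(\Lambda-C)^2+CG(2\Lambda-C)}{\Lambda^2}=\frac{(\Lambda-C)\,m_r}{\Lambda}.
\]
Hence $G'\alpha_r^2=1-1/\Lambda$. The product of the two factors is (\ref{max}).

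2) \textit{Free space.} Choose $e^{-2\kappa_w}=1-1/G$ and $\kappa_r=\sqrt{C/G}$. Both are below $d$ for large $G$, and $\Delta^2=1/G$. From (\ref{branch}) and (\ref{eta}),
\[
\eta=\Bigl(1-\frac{\kappa_w}d\Bigr)\Bigl(1-\frac{\kappa_r}d\Bigr)
\Bigl[1+\frac1{G(e^{2\kappa_r}-1)}\Bigr]^{-1}
\frac{(\int pq)^2}{\int p^2\int q^2}.
\]
With $\delta=(\kappa_r-\kappa_w)/2$, the last factor is
\[
\Bigl(\frac{\sinh\delta}{\delta}\Bigr)^2\frac{\kappa_w}{\sinh\kappa_w}\,\frac{\kappa_r}{\sinh\kappa_r}
\ \ge\ 1-\frac{\kappa_w^2+\kappa_r^2}6 ,
\]
because $\sinh\kappa\le\kappa e^{\kappa^2/6}$. It follows that
\[
1-\eta\le\frac{\kappa_r}{d}+\frac1{2G\kappa_r}+\frac{\kappa_w}{d}+\frac{\kappa_w^2+\kappa_r^2}6 .
\]
The first two terms add up to $1/\sqrt{CG}$ and the others are $O(1/G)$. The last claim follows from $\Lambda=\sqrt{CG}+O(1)$ and $e^{2r}\ge G$.
\end{proof}

A free-space cell comes close to $\eta_{\max}$ already at moderate gain. For uniform pumps
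\[
A=2\sqrt{\kappa_w\kappa_r(1-\kappa_w/d)(1-\kappa_r/d)}\;\frac{e^{-\kappa_w}-e^{-\kappa_r}}{\kappa_r-\kappa_w}.
\]
Substituting in (\ref{eta}) for a thin cell with $d=2$ gives the following values.

\begin{center}
\begin{tabular}{|c|cc|c|c|}
\hline
$G$&$\kappa_w$&$\kappa_r$&$\eta$&$\eta_{\max}$\\
\hline
1&--&--&--&0.250\\
3&0.16&0.43&0.556&0.576\\
10&0.05&0.27&0.733&0.740\\
100&0.005&0.095&0.906&0.907\\
\hline
\end{tabular}
\end{center}

A gain $G=3$, which corresponds to 10 dB of two-mode squeezing, turns a memory of zero quantum capacity into one of positive capacity.

\section{A chain of cells}

In (\ref{max}) the writing error falls as $1/G$, but the reading error falls only as $1/\sqrt G$. Reading can be improved by distributing the gain.

\begin{teo}\label{t2}
Divide the medium (\ref{free}) into $K$ cells of optical depth $d/K$. With amplifiers of gain at most $G$ there is a noiseless protocol whose efficiency tends, as $K\to\infty$, to
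\be
\eta=1-\frac4{3CG}+O(G^{-2}),\qquad C=d/2 .
\ee
For a vacuum signal, the probe entering each cell holds at most $G-1$ photons.
\end{teo}

\begin{proof}
We write as before, with nothing between the cells. In reading, each cell has its own pair of amplifiers and a fresh idler, and the output $a_{j-1}$ of one stage is the input of the next. After each stage we apply the displacement (\ref{ff}). For a vacuum signal every $a_j$ is then in the vacuum. This proves that the protocol is noiseless and gives the photon number.

Let $\delta_j$ be the integral of $\kappa_r$ over cell $j$. By (\ref{stage}), this stage multiplies $a_{j-1}$ by
\[
e^{-\delta_j}\bigl[G-e^{-2\delta_j}(G-1)\bigr]^{-1/2}=\exp\bigl[-G\delta_j+O(K^{-2})\bigr].
\]
It multiplies the emission of its own cell by $\sqrt{G_j'}=\sqrt G+O(K^{-1})$. So for fixed $G$ and continuous $\kappa_r$, the weight of $-S_0(x)$ in $a_K$ converges uniformly to
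\[
Q(x)=\sqrt{2G\kappa_r(1-\kappa_r/d)}\;\exp\Bigl(-G\int_x^1\kappa_r\Bigr).
\]
This is the profile $q$ of (\ref{read}) with $\kappa_r$ and $d$ replaced by $G\kappa_r$ and $Gd$. The chain reads like a passive medium of optical depth $Gd$, in analogy with the intracavity effect of \cite{Qin}.

Put $D=CG$ and choose $\kappa_r(x)=C/(1+Dx)$. Then
\[
Q^2=\frac{D}{1+D}\,\rho,\qquad \rho(x)=\frac{1+2Dx}{1+D},\qquad \int_0^1\rho\,dx=1 .
\]
For writing choose $\kappa_w(x)=\rho(x)/[2(G-\int_0^x\rho)]$. Then $\exp(-2\int_0^x\kappa_w)=1-G^{-1}\int_0^x\rho$, so that $\Delta^2=1/G$ and $Gp^2=\rho\,(1-\kappa_w/d)$. The limiting efficiency is
\[
\eta=G\Bigl(\int_0^1pQ\,dx\Bigr)^2=\frac D{1+D}\Bigl(\int_0^1\rho\sqrt{1-\kappa_w/d}\;dx\Bigr)^2 .
\]
Now $\kappa_w/d=\rho/(4D)+O(G^{-2})$ and $\int_0^1\rho^2dx=4/3+O(1/G)$. Hence $\eta=1-1/D-1/(3D)+O(G^{-2})$.
\end{proof}

\chapter{Limits of gain compensation}

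\section{Linear single-pass memories}
\label{sec:class}

The upper bounds use a single property of the atoms. In (\ref{free}) write $\E(x)=\E_{\rm in}+i\sqrt d\int_0^xP$. Split $F$ into its uniform part $B(t)=\int_0^1F\,dx$ and an independent remainder. At every $x$ the atoms are then driven by $\E_{\rm in}$ and $B$ only through the sum
\be
\E_{\rm in}+B/\sqrt C ,
\label{sum}
\ee
with $C=d/2$. The cavity equations (\ref{cav}) have the same form.

We therefore call a \textbf{cell of cooperativity $C$} any linear quantum system with the following property. The difference $\E_{\rm out}-\E_{\rm in}$ and the final atomic variables are linear functions of
\begin{itemize}
\item[-] the sum (\ref{sum}) and its adjoint, where $B$ is a vacuum field;
\item[-] the initial atomic variables and other Langevin forces, in any state.
\end{itemize}
Arbitrary pumps and detunings, depending on space and time, are allowed.

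Active media are covered too, in their usual linearized description. Whatever the level scheme and the populations, the probe and the unguided vacuum modes act on the same dipole $\rho_{13}$, so the Hamiltonian contains only their sum. For such media we count in $B$ only the radiative decay $|3\rangle\to|1\rangle$, of rate $\Gamma_1$. This gives $C=d\gamma_3/\Gamma_1$.

A \textbf{linear single-pass memory with gain $G$} is defined as follows.
\begin{itemize}
\item[1)] It has $K$ cells, of cooperativities $C_1+\dots+C_K=C$. There is a writing window and a reading window. In each window the probe crosses the cells once, one after the other.
\item[2)] Before, between and after the cells, any Bogoliubov transformation may act on the temporal modes of the probe and of auxiliary beams that bypass the atoms. Quadratures may be measured. The results may drive linear displacements downstream or in the later window.
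\item[3)] Only the atoms and the measurement results pass from the first window to the second.
\item[4)] The signal, the auxiliary light of the first window, that of the second, the fields $B$ and the remaining atomic inputs are mutually independent. Apart from the signal they have zero mean and finite variance. They need not be Gaussian.
\item[5)] For a vacuum signal, no temporal mode of the probe holds more than $G-1$ photons on average at the entrance of a cell.
\end{itemize}
Condition 5) restricts only the light that meets the atoms. Elsewhere the squeezing may be unlimited. The protocols of Chapter 2 belong to this class. In the rest of this chapter all averages refer to a vacuum signal.

\section{Commutators and an uncertainty relation}

For a linear operator $X$ let $\sigma(X)=[X,X^\dagger]=\av{XX^\dagger}-\av{X^\dagger X}$. For a pair $f=(f_+,f_-)$ of square-integrable functions let
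\[
\E[f]=\int\bigl(f_+^*\,\E+f_-\,\E^\dagger\bigr)dt,\qquad
\sigma(f)=\sigma(\E[f])=\|f_+\|^2-\|f_-\|^2 .
\]
Let $X_{\rm at}$ be any linear combination of the final atomic variables of a cell. By the definition of a cell there is a pair $k$ such that
\be
X_{\rm at}+\E_{\rm out}[f]=\E_{\rm in}[h]+B[k]/\sqrt C+\xi,\qquad h=f+k,
\label{rule}
\ee
where $\xi$ contains only initial atomic variables and other Langevin forces.

We now follow $Z$ backwards through the protocol, applying (\ref{rule}) at each crossing of a cell. The result is
\be
Z=U_w+U_r+\sum_jB_j[k_j]/\sqrt{C_j}+\xi .
\label{dec}
\ee
The sum runs over the crossings in both windows. The operator $U_w$ is built from the signal and the auxiliary light of the first window, and $U_r$ from the auxiliary light of the second. The terms of (\ref{dec}) are independent, so their contributions to $n$ and to $\av{ZZ^\dagger}=1+n$ add up. A term $B[k]/\sqrt C$ contributes $\|k_-\|^2/C$ to the first quantity and $\|k_+\|^2/C$ to the second. Since $U_w$ contains the signal,
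\be
\av{U_wU_w^\dagger}\ge\tau .
\label{sig}
\ee

At each step consider the \textit{optical part} of $Z$, made of the light modes and measurement results present at that step. Bogoliubov transformations do not change its commutator $\sigma$. Neither do displacements, because measured quadratures commute with one another and with all the remaining light. Crossing a cell backwards changes $\sigma$ by $\sigma(h_j)-\sigma(f_j)$.

At the end of the reading window the optical part is $Z$ itself, so $\sigma=1$. At the end of the writing window it consists of measurement results only, by condition 3), so $\sigma=0$. Therefore
\begin{align}
\sigma(U_r)&=1+\sum_{\rm read}\bigl[\sigma(h_j)-\sigma(f_j)\bigr],\label{cr}\\
\sigma(U_w)&=\sum_{\rm write}\bigl[\sigma(h_j)-\sigma(f_j)\bigr].\label{cw}
\end{align}

The gain enters through an uncertainty relation. Suppose that $X=\E[h]+W$, where $W$ commutes with $\E$ and $\E^\dagger$, and that no mode of $\E$ holds more than $G-1$ photons. Put $u^2=\av{XX^\dagger}$ and $v^2=\av{X^\dagger X}$. Then
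\be
\|h_+\|\le\sqrt G\,u+\sqrt{G-1}\,v,\qquad
\|h_-\|\le\sqrt G\,v+\sqrt{G-1}\,u .
\label{unc}
\ee
Indeed, let $e$ be the normalized mode of $\E$ with shape $h_+$. Then $\|h_+\|=[X,e^\dagger]=\av{Xe^\dagger}-\av{e^\dagger X}$. The Cauchy--Schwarz inequality, with $\av{ee^\dagger}\le G$ and $\av{e^\dagger e}\le G-1$, gives the first bound. The second is the first applied to $X^\dagger$.

When $K=1$, both $U_w$ and $U_r$ have this form, with $h$ given by (\ref{rule}). For $U_r$, the relevant field is the probe without any displacement driven by results of the first window. That displacement is independent of the fresh light, so removing it cannot increase the photon number.

\section{Noise at arbitrary transmissivity}

\begin{teo}\label{t3}
Every linear single-pass memory with one cell and gain $G$ satisfies
\be
\Lambda L+(\Lambda-1-C)\,n+2\sqrt{C(G-1)\,Ln}\ \ge\ 1,\qquad L=1+n-\tau .
\label{noisy}
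\ee
Condition 5) is needed only in the reading window.
\end{teo}

\begin{proof}
Let $u,v$ refer to $U_r$. Put $\|k_\pm\|=\sqrt C\,w_\pm$ for the crossing in the reading window. By (\ref{dec}) and (\ref{sig}),
\be
u^2+w_+^2\le L,\qquad v^2+w_-^2\le n .
\label{budget}
\ee
Since $f=h-k$, Eq.~(\ref{cr}) gives
\[
1\le u^2-v^2+2\|h_+\|\|k_+\|+\|k_+\|^2+2\|h_-\|\|k_-\|-\|k_-\|^2 .
\]
Inserting (\ref{unc}), we obtain
\be
\begin{split}
1\le{}&\bigl[u^2+2\sqrt{CG}\,uw_++Cw_+^2\bigr]
+\bigl[-v^2+2\sqrt{CG}\,vw_--Cw_-^2\bigr]\\
&+2\sqrt{C(G-1)}\,(vw_++uw_-).
\end{split}
\label{quad}
\ee
The matrix
\[
\begin{pmatrix}1&\sqrt{CG}\\ \sqrt{CG}&C\end{pmatrix}
\]
has eigenvalues $\Lambda$ and $1+C-\Lambda\le0$. So the first bracket is at most $\Lambda(u^2+w_+^2)$, and the second is at most $(\Lambda-1-C)(v^2+w_-^2)$. Moreover $(vw_++uw_-)^2\le(u^2+w_+^2)(v^2+w_-^2)$. Now (\ref{budget}) gives the claim.
\end{proof}

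Two cases are of interest.

\begin{itemize}
\item[1)] \textit{Amplification without inversion.} In the scheme of \cite{Caruso} the probe input is empty during reading. The same is true of memories with internal four-wave mixing. Then $G=1$ and $\Lambda=1+C$, and (\ref{noisy}) becomes
\be
\tau-n\le\frac C{1+C}.
\label{awi}
\ee
Full compensation of the losses, $\tau=1$, costs $n\ge1/(1+C)$ noise photons, with $C=d\gamma_3/\Gamma_1$. No choice of populations or pump avoids this. Neither does amplification before writing or after reading.

\item[2)] \textit{Unit transmissivity at large gain.} For $\tau=1$ we have $L=n$, and (\ref{noisy}) gives $n\ge(1-o(1))/(4\sqrt{CG})$. The memory of Theorem \ref{t1}, followed by an ideal amplifier of gain $1/\eta$, has $\tau=1$ and $n=1/\eta-1\le(1+o(1))/\sqrt{CG}$. By this criterion too it is optimal, within a factor of four.
\end{itemize}

\section{The optimal noiseless efficiency}

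\begin{teo}\label{t4}
Every noiseless linear single-pass memory with one cell and gain $G$ has $\eta\le\eta_{\max}$.
\end{teo}

\begin{proof}
Since $n=0$, we have $\av{U_w^\dagger U_w}=\av{U_r^\dagger U_r}=0$, and $k_-=0$ in both windows.

In the reading window, (\ref{quad}) reduces to $1\le\Lambda(u^2+w_+^2)$. The two reading terms of (\ref{dec}) thus contribute at least $1/\Lambda$ to $\av{ZZ^\dagger}=1$.

For the writing window put $u_w^2=\av{U_wU_w^\dagger}\ge\eta$; we may assume $\eta>0$. As $h_-=f_-$, Eq.~(\ref{cw}) reads
\[
u_w^2=\|h_+\|^2-\|f_+\|^2 .
\]
By (\ref{unc}), $\|h_+\|\le\sqrt G\,u_w$, and hence $\|f_+\|\le\sqrt{G-1}\,u_w$. Therefore
\[
\|k_+\|\ge\|h_+\|-\|f_+\|=\frac{u_w^2}{\|h_+\|+\|f_+\|}\ge e^{-r}u_w .
\]
The two writing terms of (\ref{dec}) contribute $u_w^2+\|k_+\|^2/C$. Adding the two windows,
\[
1\ge\eta\Bigl(1+\frac{e^{-2r}}C\Bigr)+\frac1\Lambda ,
\]
which is the claim.
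\end{proof}

By Theorem \ref{t1} this bound is attained for every $C$ and $G$. The proof also explains why writing is easier than reading, although the two are time reverses of each other in a passive memory. Writing ends with a measurement, which projects onto infinitely squeezed states at no cost in photons. The reversed process would have to prepare such a state and send part of it through the atoms.

\section{Any number of cells}

\begin{teo}\label{t5}
Every noiseless linear single-pass memory with gain $G$ and total cooperativity $C$ satisfies
\be
1-\eta\ge\frac{\eta^2}{2C(G+1)} ,
\ee
whatever the number of cells.
\end{teo}

\begin{proof}
Again every $k_{j-}$ vanishes. The cells form a cascade, so each window is a sequence of operations on the light. Just before a given crossing we can write $Z=\E_{\rm in}[h_j]+W$. Here $W$ refers to the other beams, the measurement results, the atoms and the inputs not yet used, and all of these commute with that probe. Applying (\ref{unc}) to $X=Z$, for which $u=1$ and $v=0$, gives $\|h_{j+}\|\le\sqrt G$.

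Let $s_w$ and $s_r$ be the sums of $\|k_{j+}\|$ over the two windows. Equation (\ref{cw}) gives
\[
\eta\le\av{U_wU_w^\dagger}=\sum_{\rm write}\bigl(\|h_{j+}\|^2-\|f_{j+}\|^2\bigr)\le2\sqrt G\,s_w .
\]
Since $\av{U_wU_w^\dagger}+\av{U_rU_r^\dagger}\le1$, Eq.~(\ref{cr}) gives
\[
\eta\le1-\av{U_rU_r^\dagger}=\sum_{\rm read}\bigl(\|f_{j+}\|^2-\|h_{j+}\|^2\bigr)\le2\sqrt G\,s_r+s_r^2 ,
\]
so that $s_r\ge\sqrt{G+\eta}-\sqrt G$. Thus both $s_w$ and $s_r$ are at least $\eta/(2\sqrt{G+1})$.

In each window $\sum_j\|k_{j+}\|^2/C_j\ge s^2/C$, by the Cauchy--Schwarz inequality. Hence $1=\av{ZZ^\dagger}\ge\eta+(s_w^2+s_r^2)/C$, and the claim follows.
\end{proof}

Together with Theorem \ref{t2}, this shows that the best error of a network is of order $1/(Gd)$. For large $G$ the chain is optimal within a factor $8/3$.

\chapter*{Conclusions and Outlook}
\addcontentsline{toc}{chapter}{Conclusions and Outlook}

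Gain can compensate the losses that a finite optical depth causes in an EIT memory, as suggested in \cite{Caruso}, and it can do so for the whole quantum state. It cannot be supplied by the storing atoms alone: by (\ref{awi}), the probe that reads them must already be excited, and in our protocol it is entangled with an idler. With this resource the optical depth no longer bounds the efficiency away from one. The bound that replaces it for one cell is (\ref{max}), and for a network the error is set by the product of gain and optical depth.

We have assumed ideal amplifiers. Losses on the idler limit the useful gain, as shown in the Appendix. The decay of the spin wave during the storage time is not compensated. The upper bounds concern linear protocols in which the light crosses each cell once per window.

Three questions remain open: the $O(1/G)$ term of the optimal error for a single cell in free space, the constant between $1/2$ and $4/3$ for networks, and whether non-Gaussian operations can give one cell the scaling of a chain.

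\appendix
\chapter{Appendix}

\section{Broadband amplifiers}

In Chapter 2 each amplifier acts on a single temporal mode. The efficiency (\ref{eta}) is unchanged if the amplifiers act on all temporal modes with the same gain.

In reading this is immediate, since (\ref{read}) involves only one mode of the input probe.

In writing, the term $\sqrt{G'}A\,b$ of the output is replaced by $\int g\,\E_{\rm in}\,dt$, for a real square-integrable $g$ with $\int g\varphi\,dt=\sqrt{G'}A$. The transmitted field is ${\sf T}\E_{\rm in}+\vac$, where $\sf T$ is a real contraction and ${\sf T}\varphi=T_w\varphi$. We displace the output by $\int y(t)M(t)\,dt$, where $M(t)=\E_{\rm out}(t)-c^\dagger(t)$. All creation operators cancel if
\[
\sqrt G\,y=\sqrt{G-1}\,(g+{\sf T}^\dagger y).
\]
This equation has a unique solution, because $\|{\sf T}\|\le1$. What remains is $\int y(t)a(t)\,dt/\sqrt{G-1}+\vac$, where $a(t)$ is the field before the amplifier. Taking the scalar product of the equation with $\varphi$ shows that the signal mode again has amplitude $\sqrt{G'}A/\Delta$.

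\section{Optical losses}

A loss on the probe alone only changes $A$, $T_w$ and $T_r$ in (\ref{cycle}). The memory stays noiseless and (\ref{eta}) still applies.

Suppose instead that probe and idler both have transmission $\mu$ just before the homodyne detectors, and again just before the last amplifier. With unchanged settings the output becomes
\[
\sqrt\mu\,Z+\sqrt{1-\mu}\,\Bigl[\sqrt{G'}\,e_1-\sqrt{G'-1}\,e_2^\dagger+\sqrt{\eta(G-1)}\,(e_3-e_4^\dagger)\Bigr],
\]
where the $e_i$ are independent vacuum modes. Hence
\[
\tau=\mu\eta,\qquad n=(1-\mu)\bigl[G'-1+\eta(G-1)\bigr].
\]
The noise is small when $G(1-\mu)\ll1$. For the example with $d=2$ and $G=3$, a transmission $\mu=0.98$ gives $\tau\simeq0.545$ and $n\simeq0.030$. The difference $\tau-n$ is still above $1/2$, the limit (\ref{awi}) for the same cell read with an empty probe.

\end{document}
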